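\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\e}{\varepsilon}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hT}{\widehat{\Theta}}

\title{A short proof of the inversion formula and irreducibility for the middle Laplace transform of linear Pfaffian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Adachi's theorem that the middle Laplace transform of linear Pfaffian systems, in any number of variables, is invertible and preserves irreducibility.
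For an irreducible system, complete integrability and the definition of the transform are together equivalent to four matrix identities, a constant-coefficient form of the Jimbo--Miwa--M\^ori--Sato equations.
Harnad's symmetry permutes these identities, and the inversion formula follows.
The proof uses only linear algebra and partial fractions.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the two fundamental properties of the \emph{middle Laplace transform}: the inversion formula and the preservation of irreducibility.
This transform grew out of Katz theory.
Katz \cite{Katz} used the middle convolution to construct the irreducible rigid local systems on a punctured projective line.
Dettweiler and Reiter \cite{DR} gave a version acting on the residue matrices of a Fuchsian system, and Haraoka \cite{Haraoka} carried it over to logarithmic Pfaffian systems.

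In 2025, Adachi \cite{Adachi} treated the completely integrable systems
\begin{equation}\label{eq:pfaff}
du=\Omega u,\qquad
\Omega=\sum_{\mu=1}^n\Bigl(A_{x_\mu}+\sum_{\nu\ne\mu}A_{x_\mu x_\nu}x_\nu\Bigr)dx_\mu+\sum_{H\in\mathcal A}A_H\,d\log f_H,
\end{equation}
which may have irregular singularities at infinity.
Here $\mathcal A$ is a finite set of affine hyperplanes $H=\{f_H=0\}$ in $\mathbb C^n$, and $A_{x_\mu}$, $A_{x_\mu x_\nu}=A_{x_\nu x_\mu}$, $A_H$ are constant matrices.
For a chosen variable $x$, he defined transforms $\ML^{x}$ and $\ML^{-x}$ by an extension, a formal Laplace transform and a quotient.
His main theorem \cite[Theorem 6.15]{Adachi} says that they preserve the class of irreducible non-exceptional systems and are mutually inverse on it.
This is Theorem~\ref{thm:main} below.

For $n=1$ a conceptual proof is known.
Harnad's duality \cite{Harnad} exchanges the ordinary differential equations with coefficients
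\[
S+Q(x-T)^{-1}P\qquad\text{and}\qquad -T-P(x-S)^{-1}Q.
\]
Yamakawa \cite[Theorem 7]{Yam11} proved inversion and irreducibility for this duality, and Adachi and Nobukawa \cite[Remark 2.12]{AN} noted that it agrees with the middle Laplace transform in one variable.

For $n\ge2$ this accounts only for the $dx$-component of $\Omega$.
The difficulty lies in the other components, where the transform creates new singular hyperplanes that must disappear on the way back.
The only proof known to us is the original one.
It expands integrability into fourteen families of commutation relations and writes out the twice transformed system before taking quotients.
It then checks an intertwining relation coefficient by coefficient, in two separate cases, keeping track of which hyperplanes coincide \cite[\S8.2]{Adachi}.
It also relies on the integrability of the transformed system, which is stated without proof in \cite[Remark 6.6]{Adachi}.

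We replace these computations by one observation.
Let $\Theta$ and $\Xi$ be the parts of $\Omega$ and of its transform that do not involve $x$.
For irreducible $\Omega$, the integrability of $\Omega$ and the definition of $\Xi$ are together \emph{equivalent} to
\begin{alignat*}{2}
[S,\Theta]&=[dS,QP],&\qquad \Xi P-P\Theta&=d(TPS),\\
[T,\Xi]&=-[dT,PQ],& Q\Xi-\Theta Q&=d(SQT).
\end{alignat*}
Harnad's substitution, combined with $\Theta\leftrightarrow\Xi$, permutes these identities.
Read from the other side, they therefore say that the transform is integrable and that its inverse transform is $\Omega$.

The symmetry itself is not new.
The identities are a constant-coefficient form of the isomonodromy equations of Jimbo, Miwa, M\^ori and Sato \cite{JMMS}.
Harnad \cite{Harnad} discovered the symmetry of those equations, and Boalch \cite[\S1.3]{Boalch} wrote them in a form that makes it evident; see \cite{Yam16} for related results with higher order poles.
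Our irreducibility argument (Lemma~\ref{lem:irr}) is Yamakawa's \cite[Lemmas 8 and 9]{Yam11}, specialized to diagonalizable $S$ and $T$.
What we add is the closed formula \eqref{eq:ML} for Adachi's transform in all variables and its characterization by the four identities (Proposition~\ref{prop:key}).
No result of the cited papers is assumed in the proofs.

Section~\ref{sec:def} recalls the transform and states the theorem.
Section~\ref{sec:sym} establishes the four identities, and Section~\ref{sec:proof} deduces the theorem.
Section~\ref{sec:mc} records the consequence for the middle convolution, and Section~\ref{sec:ex} gives an example.
References to \cite{Adachi} follow the numbering of its revised version.

\section{Middle Laplace transform in several variables}\label{sec:def}

Let $n\ge1$, and let $V$ be the finite-dimensional complex vector space in which $u$ takes values.
The forms in \eqref{eq:pfaff} are exactly the linear combinations, with constant coefficients in $\End(V)$, of
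\begin{equation}\label{eq:forms}
dx_\mu,\qquad d(x_\mu x_\nu)\quad(\mu\ne\nu),\qquad d\log f\quad(\deg f=1).
\end{equation}
They are closed.
Hence $\Omega=\sum_\mu\Omega_{x_\mu}dx_\mu$ is completely integrable (\emph{integrable}, for short) if and only if its coefficients $\Omega_{x_\mu}$ commute.
We write $\Omega\sim\Omega'$ if two forms are conjugate by a constant linear isomorphism.

Fix a variable $x=x_\ell$, and denote the others by $x'$.
Let $x=a_i(x')$ $(1\le i\le q)$ be the distinct hyperplanes of $\mathcal A$ that involve $x$, and let $A_i$ be their residue matrices.
With $S=A_x+\sum_{z\in x'}A_{xz}z$, we have
\begin{equation}\label{eq:Omega}
\Omega=d(xS)+\sum_{i=1}^q A_i\,d\log(x-a_i)+\Theta,
\end{equation}
where $\Theta$ involves neither $x$ nor $dx$.
The standing assumptions of \cite[\S6.1]{Adachi} are:
\begin{itemize}
\item[(D)] the matrices $A_x$ and $A_{xz}$ $(z\in x')$ are diagonalizable;
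\item[(C)] $S$ is constant, or all the $a_i$ are constant.
\end{itemize}
As $x\to\infty$ we have $[\Omega_x,\Omega_z]=x[S,A_{xz}]+O(1)$ for $z\in x'$.
So if $\Omega$ is integrable, the matrices in (D) commute, and
\begin{equation}\label{eq:S}
V=\bigoplus_k V_k,\qquad S=\sum_k b_k(x')E_k,
\end{equation}
where the $E_k$ are the constant projections onto the joint eigenspaces $V_k\neq0$ and the $b_k$ are distinct affine functions.
We call a form as in \eqref{eq:pfaff} \emph{admissible} if it satisfies (C) and \eqref{eq:S}, whether or not it is integrable.
Thus Adachi's systems are the integrable admissible ones.

\begin{definition}
An admissible form with $V\ne0$ is \emph{irreducible} (in $x$-direction) if $0$ and $V$ are the only subspaces invariant under $A_x$, the $A_{xz}$ and the $A_i$; equivalently, under the $E_k$ and the $A_i$.
It is \emph{exceptional} (in $x$-direction) if $\dim V=1$ and all the $A_i$ vanish.
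\end{definition}

Omitting the $i$-th logarithmic term of \eqref{eq:Omega} and putting $x=a_i$ gives the form
\begin{equation}\label{eq:R}
R_i=d(a_iS)+\sum_{j\ne i}\omega_{ij}A_j+\Theta,\qquad
\omega_{ij}=\omega_{ji}=d\log(a_i-a_j).
\end{equation}

\begin{proposition}\label{prop:int}
If an admissible form $\Omega$ is integrable, then
\begin{equation}\label{eq:int}
[S,\Theta]=\Bigl[dS,\sum_iA_i\Bigr],\qquad [A_i,R_i]=0\quad(1\le i\le q).
\end{equation}
The converse holds if $\Omega$ is irreducible.
\end{proposition}

\begin{proof}
The form $[\Omega_x,\Omega]$ is the commutator of
\[
\Omega_x=S+\sum_i\frac{A_i}{x-a_i}
\qquad\text{and}\qquad
\Omega-\Omega_x\,dx=x\,dS+\Theta-\sum_i\frac{A_i\,da_i}{x-a_i}.
\]
Regard it as a rational function of $x$.
Since $[S,dS]=0$, it is finite at $x=\infty$, with value $[S,\Theta]-[dS,\sum_iA_i]$.
Since $[A_i,A_i]=0$, its pole at $x=a_i$ is at most simple, with residue
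\[
\Bigl[A_i,\ a_i\,dS+\Theta-\sum_{j\ne i}\frac{A_j\,da_j}{a_i-a_j}\Bigr]
+\Bigl[A_i,\ S+\sum_{j\ne i}\frac{A_j}{a_i-a_j}\Bigr]da_i=[A_i,R_i].
\]
Thus \eqref{eq:int} says exactly that $\Omega_x$ commutes with every $\Omega_z$.

Suppose that this holds and that $\Omega$ is irreducible.
For $y,z\in x'$, the matrix $K=[\Omega_y,\Omega_z]$ commutes with $\Omega_x$.
It is independent of $x$, because $d\Omega=0$ gives
\[
\partial_xK=\partial_y[\Omega_x,\Omega_z]-\partial_z[\Omega_x,\Omega_y]=0.
\]
At a generic value of $x'$, it therefore commutes with the $A_i$ and with $S$, hence with the $E_k$.
By Schur's lemma it is a scalar.
A commutator has trace zero, so $K=0$.
\end{proof}

\subsection{Definition}

Let $\Omega$ be admissible and integrable, and let $\e=\pm1$.
We carry out the three steps of \cite[\S\S6.1--6.2]{Adachi}, treating both signs and all the variables $x'$ at once.
Write $d'$ for the differential in $x'$.

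\medskip\noindent
\textbf{Step 1 (extension).}
For a solution $u$, the functions $U_i=u/(x-a_i)$ satisfy
\begin{align*}
(\partial_x-S)(x-a_i)U_i&=\sum_jA_jU_j,\\
(d'+da_i\,\partial_x)U_i&=(x\,dS+S\,da_i+\Theta)U_i+\sum_{j\ne i}\omega_{ij}A_j(U_i-U_j).
\end{align*}
The first line is $\partial_xu=\Omega_xu$.
The second follows from \eqref{eq:Omega}, since $d'+da_i\,\partial_x$ sends $x-a_j$ to $d(a_i-a_j)$, which is zero for $j=i$, and since $U_i/(x-a_j)=(U_i-U_j)/(a_i-a_j)$ for $j\ne i$.

\medskip\noindent
\textbf{Step 2 (formal Laplace transform).}
Substitute $\partial_x\mapsto\e x$ and $x\mapsto-\e\partial_x$, and call the new unknowns $v_i$.
The first line becomes
\[
-\e\,\partial_xv_i=a_iv_i+(\e x-S)^{-1}\sum_jA_jv_j.
\]
Use this to eliminate $\partial_xv_i$ from the transformed second line.
Then $dv_i=\partial_xv_i\,dx+d'v_i$ is given by
\begin{equation}\label{eq:L}
dv_i=\bigl(R_i-\e\,d(xa_i)\bigr)v_i-\sum_{j\ne i}\omega_{ij}A_jv_j
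-\sum_k d\log(x-\e b_k)\,E_k\sum_jA_jv_j.
\end{equation}
This is Adachi's system $\mathcal L^{\e x}(\Omega)$.
Its $dy$-components $(y\in x')$ are the equations displayed in \cite[Propositions 6.5 and 6.10]{Adachi}, where the cases $\partial_ya_i=0$ and $\partial_ya_i\ne0$ are written separately.

\medskip\noindent
\textbf{Step 3 (quotient).}
The subspace $\mathcal K=\bigoplus_i\Ker A_i$ of $V^q$ is invariant under \eqref{eq:L}, because all the $A_jv_j$ vanish on it and $R_i$ commutes with $A_i$.

\begin{definition}
The form induced by \eqref{eq:L} on $V^q/\mathcal K$ is denoted by $\ML^{\e x}(\Omega)$.
It is the \emph{middle Laplace transform} for $\e=1$ and the \emph{inverse middle Laplace transform} for $\e=-1$.
\end{definition}

To write it down, choose any \emph{rank factorization} of the residues:
\[
A_i=Q_iP_i,\qquad P_i\colon V\to W_i\ \text{surjective},\qquad Q_i\colon W_i\to V\ \text{injective}.
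\]
Put $W=\bigoplus_iW_i$, let $\pi_i$ be the projection onto $W_i$, and set
\[
P=(P_i)\colon V\to W,\qquad Q=(Q_i)\colon W\to V,\qquad T=\sum_ia_i\pi_i.
\]
Thus $A_i=Q\pi_iP$ and $\sum_iA_i=QP$.
The variables $w_i=P_iv_i$ identify $V^q/\mathcal K$ with $W$, and $A_jv_j=Q_jw_j$.
Applying $P_i$ to \eqref{eq:L} gives
\begin{equation}\label{eq:ML}
\ML^{\e x}(\Omega)=-\e\,d(xT)-\sum_kPE_kQ\,d\log(x-\e b_k)+\hT,
\end{equation}
where the blocks $\hT_{ij}\colon W_j\to W_i$ are determined by
\begin{equation}\label{eq:hT}
\hT_{ij}=-\omega_{ij}P_iQ_j\quad(i\ne j),\qquad \hT_{ii}P_i=P_iR_i.
\end{equation}

The form \eqref{eq:ML} is again admissible.
Indeed, every $a_ib_k$ has degree at most one by (C), so $\hT$ is a combination of the forms \eqref{eq:forms} in the variables $x'$.
Moreover, $-\e T$ has the shape \eqref{eq:S}, and by (C) either $T$ is constant or all the $b_k$ are.

\subsection{Fundamental properties}

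\begin{theorem}[{Adachi \cite[Theorem 6.15]{Adachi}}]\label{thm:main}
Let \eqref{eq:pfaff} be an integrable system satisfying \textup{(D)} and \textup{(C)}, irreducible and non-exceptional in $x$-direction.
\begin{enumerate}[\upshape(i)]
\item We have $\ML^{-x}\circ\ML^{x}(\Omega)\sim\Omega\sim\ML^{x}\circ\ML^{-x}(\Omega)$.
\item Both $\ML^{x}(\Omega)$ and $\ML^{-x}(\Omega)$ are integrable, irreducible and non-exceptional.
\end{enumerate}
\end{theorem}

We include integrability in (ii) because it is needed for the compositions in (i) to be defined.
The case $n=1$ is \cite[Theorem 2.10]{Adachi}.

\section{Symmetric interpretation}\label{sec:sym}

\begin{proposition}\label{prop:key}
Let $\Omega$ be admissible and irreducible, with a rank factorization $(W,P,Q)$.
Let $\Xi$ be an $\End(W)$-valued rational $1$-form in $x'$.
Then the identities
\begin{align}
[S,\Theta]&=[dS,QP],\tag{J1}\label{J1}\\
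[T,\Xi]&=-[dT,PQ],\tag{J2}\label{J2}\\
\Xi P-P\Theta&=d(TPS),\tag{J3}\label{J3}\\
Q\Xi-\Theta Q&=d(SQT)\tag{J4}\label{J4}
\end{align}
hold if and only if $\Omega$ is integrable and $\Xi=\hT$.
\end{proposition}

\begin{proof}
The $(i,j)$-block of \eqref{J2} is $(a_i-a_j)\Xi_{ij}=-d(a_i-a_j)P_iQ_j$.
So \eqref{J2} says that $\Xi_{ij}=-\omega_{ij}P_iQ_j$ for $i\ne j$.
When this holds,
\[
\sum_{j\ne i}\Xi_{ij}P_j=-P_i\sum_{j\ne i}\omega_{ij}A_j,\qquad
\sum_{j\ne i}Q_j\Xi_{ji}=-\sum_{j\ne i}\omega_{ij}A_jQ_i.
\]
By \eqref{eq:R}, the $i$-th block row of \eqref{J3} and the $i$-th block column of \eqref{J4} then read
\begin{equation}\label{eq:blocks}
\Xi_{ii}P_i=P_iR_i,\qquad Q_i\Xi_{ii}=R_iQ_i.
\end{equation}

Suppose that the four identities hold.
Then $A_iR_i=Q_i\Xi_{ii}P_i=R_iA_i$.
Together with \eqref{J1} this is \eqref{eq:int}, so $\Omega$ is integrable by Proposition~\ref{prop:int}.
Comparison with \eqref{eq:hT} gives $\Xi=\hT$.

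Conversely, suppose that $\Omega$ is integrable and $\Xi=\hT$.
Then \eqref{eq:int} gives \eqref{J1}, and \eqref{eq:hT} gives \eqref{J2} and the first equation of \eqref{eq:blocks}.
Finally, $Q_i\Xi_{ii}P_i=A_iR_i=R_iQ_iP_i$, and cancelling the surjection $P_i$ gives the second.
\end{proof}

\begin{lemma}[cf.\ Harnad \cite{Harnad}]\label{lem:sym}
The system \eqref{J1}--\eqref{J4} is invariant under
\begin{equation}\label{eq:swap}
(V,W,S,T,P,Q,\Theta,\Xi)\ \longmapsto\ (W,V,-\e T,\e S,Q,-P,\Xi,\Theta).
\end{equation}
\end{lemma}

\begin{proof}
The four identities become
\begin{alignat*}{2}
-\e[T,\Xi]&=\e[dT,PQ],&\qquad \e[S,\Theta]&=\e[dS,QP],\\
\Theta Q-Q\Xi&=-d(SQT),& -P\Theta+\Xi P&=d(TPS).
\end{alignat*}
These are \eqref{J2}, \eqref{J1}, \eqref{J4} and \eqref{J3}.
\end{proof}

\begin{remark}
Identities \eqref{J1} and \eqref{J2} determine the off-diagonal blocks of $\Theta$ and $\Xi$.
After these are inserted, \eqref{J3} and \eqref{J4} are the Jimbo--Miwa--M\^ori--Sato equations as written in \cite[(1.4)]{Boalch}, with $dP$ and $dQ$ replaced by covariant derivatives with respect to the diagonal blocks.
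\end{remark}

\section{Inversion formula and irreducibility}\label{sec:proof}

Let $\Omega$ be as in Theorem~\ref{thm:main}.
Fix $\e=\pm1$ and a rank factorization, and denote the admissible form \eqref{eq:ML} by $\hO$.
An index with $A_i=0$ contributes neither to $\Omega$ nor to $\hO$, so we discard all such indices.
At least one index remains: otherwise every line in a $V_k$ would be invariant, so that $\dim V=1$ and $\Omega$ would be exceptional.
Hence $W\ne0$.

\subsection{Irreducibility}

\begin{lemma}[{cf.\ Yamakawa \cite[Lemmas 8 and 9]{Yam11}}]\label{lem:irr}
The maps $E_kQ\colon W\to V_k$ and $-P|_{V_k}\colon V_k\to W$ form a rank factorization of the residues $-PE_kQ$ of $\hO$.
Moreover, $\hO$ is irreducible and non-exceptional.
\end{lemma}

\begin{proof}
Call a pair of subspaces $V'\subset V$, $W'\subset W$ \emph{invariant} if, for all $k$ and $i$,
\[
E_kV'\subset V',\qquad \pi_iW'\subset W',\qquad PV'\subset W',\qquad QW'\subset V'.
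\]
For such a pair, $V'$ is invariant under the $E_k$ and the $A_i=Q\pi_iP$, so it is $0$ or $V$.
In the first case $W'=0$, since the $Q_i$ are injective.
In the second case $W'=W$, since the $P_i$ are surjective.
So the only invariant pairs are $(0,0)$ and $(V,W)$.

Apply this to the invariant pairs
\[
\Bigl(\bigoplus_kE_kQW,\ W\Bigr)\qquad\text{and}\qquad
\Bigl(\bigoplus_k(V_k\cap\Ker P),\ 0\Bigr).
\]
As $W\ne0$, we find that each $E_kQ\colon W\to V_k$ is surjective and each $P|_{V_k}$ is injective.
In particular $PE_kQ\ne0$, so $\hO$ is non-exceptional.
Finally, if $W'$ is invariant under the $\pi_i$ and the $PE_kQ$, then $(\bigoplus_kE_kQW',\,W')$ is an invariant pair.
Hence $W'$ is $0$ or $W$.
\end{proof}

\subsection{Inversion formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:key}, the identities \eqref{J1}--\eqref{J4} hold for $\Omega$ with $\Xi=\hT$.
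Give $\hO$ the rank factorization of Lemma~\ref{lem:irr}.
Comparing \eqref{eq:ML} with \eqref{eq:Omega}, we see that the data $(V,W,S,T,P,Q,\Theta)$ attached to $\hO$ are
\[
(W,V,-\e T,\e S,Q,-P,\hT).
\]
This is the substitution \eqref{eq:swap}.
By Lemma~\ref{lem:sym}, the four identities therefore hold for $\hO$, with $\Theta$ in the role of $\Xi$.

Since $\hO$ is admissible and irreducible, Proposition~\ref{prop:key} applies to it.
Hence $\hO$ is integrable, which completes (ii), and the last term of formula \eqref{eq:ML} for $\hO$ is $\Theta$.
That formula, with the sign $-\e$ and the spectral decomposition $-\e T=\sum_i(-\e a_i)\pi_i$, now gives
\[
\ML^{-\e x}(\hO)\ \sim\ d(xS)+\sum_iQ\pi_iP\,d\log(x-a_i)+\Theta\ =\ \Omega.
\]
Taking $\e=1$ and $\e=-1$ proves (i).
\end{proof}

\begin{remark}
Condition (C) served only to keep the transform inside the class \eqref{eq:pfaff}.
Without (C), the same proof applies to the larger class of forms \eqref{eq:Omega} satisfying \eqref{eq:S} in which $\Theta$ is any closed rational $1$-form in $x'$.
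\end{remark}

\section{Generalized middle convolution}\label{sec:mc}

Let $\Omega$ be as in Theorem~\ref{thm:main}, and keep the list of hyperplanes $x=b_k$ fixed.
For a tuple $\beta=(\beta_k)$ of complex numbers, let $add_\beta$ denote addition of the scalar form $\sum_k\beta_k\,d\log(x-b_k)$.
Adachi defines the middle convolution by $mc_\beta=\ML^{-x}\circ add_{-\beta}\circ\ML^x$.
Its properties follow as in \cite[\S9]{Adachi}.

\begin{corollary}
We have $mc_0(\Omega)\sim\Omega$.
If $\Omega_\beta=add_{-\beta}\circ\ML^x(\Omega)$ is non-exceptional, then $mc_\beta(\Omega)$ is irreducible and non-exceptional, and $mc_\gamma\circ mc_\beta(\Omega)\sim mc_{\beta+\gamma}(\Omega)$ for every $\gamma$.
\end{corollary}

\begin{proof}
The first claim is part of Theorem~\ref{thm:main}.
Addition changes neither commutators nor invariant subspaces, so the theorem also applies to $\Omega_\beta$.
It shows that $mc_\beta(\Omega)=\ML^{-x}(\Omega_\beta)$ is irreducible and non-exceptional, and that $\ML^x(mc_\beta(\Omega))\sim\Omega_\beta$.
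Now apply $\ML^{-x}\circ add_{-\gamma}$.
\end{proof}

\section{Example}\label{sec:ex}

We illustrate the identities on the rank one system of \cite[\S10]{Adachi},
\[
\Omega=\alpha_1\,d\log x+\alpha_2\,d\log(x-1)+\alpha_3\,d\log(x-y),\qquad \alpha_1\alpha_2\alpha_3\ne0.
\]
Here $S=0$, $\Theta=0$ and $T=\operatorname{diag}(0,1,y)$, and we may take $P={}^t(1,1,1)$ and $Q=(\alpha_1,\alpha_2,\alpha_3)$.
Formulas \eqref{eq:ML} and \eqref{eq:hT} give $\ML^x(\Omega)=-d(xT)-PQ\,dx/x+\hT$ with
\[
\hT=\begin{pmatrix}\alpha_3&0&-\alpha_3\\0&0&0\\-\alpha_1&0&\alpha_1\end{pmatrix}\frac{dy}{y}
+\begin{pmatrix}0&0&0\\0&\alpha_3&-\alpha_3\\0&-\alpha_2&\alpha_2\end{pmatrix}\frac{dy}{y-1}.
\]
This agrees with the system obtained there for Humbert's function $\Phi_1$.
Identities \eqref{J3} and \eqref{J4} reduce to $\hT P=0$ and $Q\hT=0$.
The quotient map in the inverse transform is $Q$, so the second identity explains why the new poles $y=0$ and $y=1$ disappear.

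\end{document}
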